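\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\e}{\varepsilon}
\newcommand{\z}{\zeta}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Exceptional sets for the mean type]{Exceptional sets for the mean type of functions of bounded characteristic in Denjoy domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a Denjoy domain the growth of a function of bounded characteristic is measured against the Martin function. For a boundary contained in a half-line, Volberg and Yuditskii proved that outer functions, and Blaschke products with zeros on this half-line, are negligible along the opposite half-line. They expected all Blaschke products to be negligible in some sense. We prove this for arbitrary zeros and in all directions, without semiboundedness or Dirichlet regularity. We also describe exactly, by a test of Wiener type, the sets on which a Blaschke product or an outer function can fail to be negligible. A Cartwright--Levinson theorem follows. The asymptotic formula becomes false if the line carrying the boundary is bent by an arbitrarily small angle.
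\end{abstract}

\maketitle

\section{Introduction and Motivation}

Let $f$ be a quotient of bounded analytic functions in $\C_+$. Its mean type, a basic parameter of de Branges' theory \cite{dB}, has two descriptions. It is the mass at infinity in the canonical factorization, and it is the coefficient $a$ in the formula $\log|f(z)|=a\Im z+o(|z|)$. The formula holds outside an exceptional set, whose size is the subject of theorems of Ahlfors--Heins \cite{AH}, Lelong-Ferrand \cite{LF} and Hayman \cite{Ha}.

Volberg and Yuditskii \cite{VY} compared these two descriptions in a Denjoy domain $\Omega=\C\setminus E$, $E\subset\R$. They showed that the universal covering does not reduce the problem to the half-plane, since a point mass may lift to a continuous measure; see also \cite{KY}.

For us $E$ is closed and unbounded, and $0\notin E$. A polar part of the boundary has no effect on Green and Martin functions, so we take $E$ to be non-polar in every neighbourhood of each of its points. Regular points are then dense in $E$, but irregular points are allowed. Let $G$ be Green's function of $\Omega$, and put
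$$
g(z)=G(z,0),\qquad d(z)=\dist(z,E),\qquad D(z,r)=\{w:|w-z|<r\}.
$$

{\bf Definition.} The cone $\cP$ consists of the non-negative harmonic functions in $\Omega$ that are bounded on bounded sets and tend to zero at the regular points of $E$. The {\it symmetric Martin function} is the unique $M\in\cP$ with $M(\bar z)=M(z)$ and $M(0)=1$, see \cite{An}, \cite{Be}. We write $m(r)=M(ir)$. This quantity is comparable with $\sup_{|z|=r}M$.

{\bf Definition.} A non-negative superharmonic function in $\Omega$ has {\it zero type} if it majorizes no non-zero element of $\cP$.

Let $N(\Omega)$ be the class of meromorphic functions $f\not\equiv0$ of bounded characteristic in $\Omega$. They may be multi-valued, with single-valued modulus. For a {\it Blaschke product}, $\log(1/|B|)=\sum_kG(\cdot,w_k)$. For an {\it outer function}, $\log|F|$ is the difference of two convergent series of bounded non-negative harmonic functions. As we check in Section \ref{green}, every $f\in N(\Omega)$ satisfies
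\begin{equation}\label{dec}
\log|f(z)|=aM(z)+b\,\Im z+\e_f(z),\qquad \e_f=u_+-u_-,
\end{equation}
where $u_\pm$ have zero type. The Riesz measure of $u_+$ counts the poles and that of $u_-$ counts the zeros. The first two terms form the singular factor at infinity, and they vanish for Blaschke products and outer functions. The coefficient $b$ can be non-zero only if $|\Im z|=O(M(z))$. In particular $b=0$ when $E\subset\R_-$.

The main results of \cite{VY} concern regular sets $E\subset\R_-$. It is proved there that $\log|f(x)|=o(M(x))$ as $x\to+\infty$ if $f$ is outer, or is a Blaschke product with zeros in $\R_-$. For entire $f\in N(\Omega)$ this gives
$$
h:=\limsup_{x\to+\infty}\frac{\log|f(x)|}{M(x)}\le a,
$$
with equality if all zeros are negative. Bessonov, Luki\'c and Yuditskii \cite[Section 4.4]{BLY} brought in the boundary Harnack principle. They treated regular sets that need not be semibounded, for symmetric functions and limits along the imaginary axis. Some restriction on the way $z$ tends to infinity is unavoidable, because $1/M$ is unbounded near $E$.

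{\bf Question 1.} In which sense is $\log|B|=o(M)$ for an arbitrary Blaschke product? That this holds in some sense is conjectured in \cite[Section 1]{VY}.

{\bf Question 2.} Exactly which sets can be exceptional?

For $A\subset\Omega$ let $A_n=A\cap\{2^n\le|z|<2^{n+1}\}$, $n\ge0$. In particular this defines $\Omega_n$. Let $\cp$ denote outer logarithmic capacity, and let $X^{-1}=\{1/z:z\in X\}$.

{\bf Definition.} A set $A\subset\Omega$ is {\it thin} if
\begin{equation}\label{W}
\sum_{n}\frac{\Lambda(A_n)}{\Lambda(\Omega_n)}<\infty,\qquad\text{where}\quad
\Lambda(X)=\log\frac{\cp\,(E\cup X)^{-1}}{\cp E^{-1}} .
\end{equation}

\begin{thm}\label{main1}
Let $f\in N(\Omega)$.
\begin{itemize}
\item[(a)] There are discs $D(z_k,r_k)$ with $\sum_k r_k/|z_k|<\infty$ such that $\e_f(z)=o(m(|z|))$ as $z\to\infty$ in $\Omega$ outside these discs.
\item[(b)] There is a thin set $A$ such that $\e_f(z)=o(M(z))$ as $z\to\infty$ in $\Omega\setminus A$.
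\end{itemize}
Both claims hold with any function of zero type in place of $\e_f$.
\end{thm}

This answers Question 1. Our main result answers Question 2. The answer depends on the class of functions, through two thickenings of a set:
$$
A'=\bigcup_{z\in A}D\big(z,\tfrac12d(z)e^{-M(z)}\big),\qquad
A''=\bigcup_{z\in A}D\big(z,\tfrac12d(z)\big).
$$
Call an unbounded set $A\subset\Omega$ {\it exceptional} for a function $u$ if
$$
\liminf_{z\to\infty,\ z\in A}|u(z)|/M(z)>0 .
$$

\begin{thm}\label{main2}
An unbounded set $A\subset\Omega$ is exceptional
\begin{itemize}
\item[(i)] for some function of zero type if and only if $A$ is thin;
\item[(ii)] for $\log|B|$, with some Blaschke product $B$, if and only if $A'$ is thin;
\item[(iii)] for $\log|F|$, with some outer function $F$, if and only if $A''$ is thin.
\end{itemize}
In each case the lower limit can be made infinite. Moreover, $A'$ is thin whenever $A$ is exceptional for $\e_f$ with some $f\in N(\Omega)$.
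\end{thm}

With abstract minimally thin sets, Theorem \ref{main1}(b) is Na\"\i m's theorem \cite{Na}. What it and Theorem \ref{main2}(i) add is the test \eqref{W}, whose prototype in the half-plane is in \cite{LF}. The prototype of (iii) is Beurling's minimum principle \cite{Beu}. We do not know a reference for (ii) even when $E$ is a half-line, although discs of hyperbolic radius about $e^{-H}$, with $H$ positive harmonic, are familiar in the theory of the Nevanlinna class \cite{NT}.

Away from $E$ the test separates the roles of $A$ and $E$.

\begin{thm}\label{sector}
Let $0<\delta<1$ and $A\subset\{z:d(z)\ge\delta|z|\}$. Put
$$
\kappa(r)=1-\log\cp\Big\{\frac{t+ir}{t-ir}:\ t\in E\Big\}\ge1 .
$$
Then $A$ is thin if and only if
$$
\sum_n\frac{\kappa(2^n)}{\log(2^{n+4}/\cp A_n)}<\infty .
$$
\end{thm}

The three classes in Theorem \ref{main2} are different. Take $E=(-\infty,-1]$, so that $M(z)=\Re\sqrt{z+1}$ and $\kappa$ is bounded. The positive rationals satisfy (i) but not (ii). The sequence $\{4^k\}$ satisfies (ii) but not (iii).

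\begin{cor}\label{ha}
Let $f\in N(\Omega)$, and let $Z$ be the set of its zeros and poles.
\begin{itemize}
\item[(a)] For every $\delta>0$ we have $\e_f(z)=o(M(z))$ as $z\to\infty$ with $\dist(z,E\cup Z)\ge\delta|z|$.
\item[(b)] We have $\e_f(r\z)=o(M(r\z))$ as $r\to\infty$ for all $\z$ on the unit circle outside a set of capacity zero.
\item[(c)] If $E\subset\R_-$ and $f$ has no poles, then $h=a$, wherever the zeros lie. Outside a set of finite logarithmic measure, $\log|f(x)|/M(x)\to a$ as $x\to+\infty$.
\end{itemize}
\end{cor}

For entire functions we obtain a counterpart of the Cartwright--Levinson theorem \cite{L}. The function $M$ extends subharmonically to $\C$. Let $\nu=\frac1{2\pi}\Delta M$, a measure on $E$.

\begin{thm}\label{entire}
Let $f\in N(\Omega)$ be entire, and let $0<\alpha<\pi$. Then $a\ge0$, and the number of zeros of $f$ in the sector $\{|z|<r,\ |\arg z|<\alpha\}$ is
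$$
a\,\nu([0,r])+o(m(r)).
$$
The same holds for the opposite sector with $\nu([-r,0])$. If $b=0$, then
$$
\lim_{r\to\infty}\frac{\log\max_{|z|=r}|f|}{\sup_{|z|=r}M}=a .
$$
\end{thm}

Finally, the real line cannot be replaced by a Lipschitz graph, however small the Lipschitz constant.

\begin{thm}\label{bent}
For each $\alpha\in(0,\pi/2)$ there is a regular closed set $E\subset\{|\arg z|=\alpha\}$ with the following properties. The cone $\cP$ of $\C\setminus E$ is spanned by one function $M$, and for some outer function $F$ in $\C\setminus E$,
$$
\frac{\log|F(x)|}{\max_{|z|=x}M}\to\infty
$$
as $x\to+\infty$ along a set of infinite logarithmic measure.
\end{thm}

\subsection{The boundary Harnack principle}
Below $c,C$ denote positive constants, absolute unless the context indicates a parameter, and $\asymp$ denotes a two-sided estimate. Standard potential theory is taken from \cite{AG}, \cite{Ra}. For functions bounded above, the maximum principle allows us to ignore a polar set of boundary points, in particular infinity \cite[Theorem 3.6.9]{Ra}.

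Call $v$ {\it even} if $v(\bar z)=v(z)$. For a symmetric open set $U$, let $\cH(U)$ be the class of even functions that are positive and harmonic in $U\setminus E$, bounded near each point of $E\cap U$, and tend to zero at the regular points of $E\cap U$. Such functions extend subharmonically to $U$.

The following principle is known, see \cite{An}, \cite{Be}, \cite{BLY}. We prove it in the form we need, using a quadratic barrier borrowed from the thin obstacle problem \cite{ACS}.

\begin{lem}\label{bhp}
Let $s\in\R$ and $v_1,v_2\in\cH(D(s,2r))$. Then for $z\in\Omega$ with $|z-s|\le r$,
$$
v_1(z)\le Cv_1(s+ir),\qquad \frac{v_1(z)}{v_2(z)}\asymp\frac{v_1(s+ir)}{v_2(s+ir)} .
$$
\end{lem}

\begin{proof}
Take $s=0$, $r=1$ and $v_1(i)=v_2(i)=1$, and write $z=x+iy$. Let $\psi$ map the upper half of $D(0,2)$ conformally onto the unit disc, with $\psi(i)=0$. On the upper half of $D(0,7/4)$ we have $|\psi'|\ge c$ and $1-|\psi|\ge cy$. The area mean value theorem for $v_1\circ\psi^{-1}$ gives $\iint_{D(0,7/4)}v_1\le C$. By subharmonicity, $v_1\le C_1$ for $|z|\le3/2$. Harnack's inequality for $v_2\circ\psi^{-1}$ gives $v_2\ge c|y|$ on the same disc.

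Fix $x_0\in[-1,1]$ and let $q=(x-x_0)^2-y^2$. On the circle $|z-x_0|=1/2$ we have $q=\frac14-2y^2\ge\frac14-|y|$, and therefore
$$
v_1\le4C_1q+4C_1|y|\le4C_1q+Cv_2 .
$$
Since $q$ is harmonic and $q\ge0$ on $E$, the inequality $v_1\le4C_1q+Cv_2$ holds in $D(x_0,1/2)\setminus E$. On the vertical diameter $q\le0$, so $v_1(x_0+iy)\le Cv_2(x_0+iy)$ for $|y|<1/2$. For $|y|\ge1/2$ this follows from $v_1\le C_1$ and $v_2\ge c|y|$. It remains to interchange $v_1$ and $v_2$.
\end{proof}

Suppose that $z\in\Omega$, $\Im z\ge0$ and $v_1,v_2\in\cH(D(z,\rho)\cup D(\bar z,\rho))$. Then
\begin{equation}\label{up}
\frac{v_1(z)}{v_2(z)}\asymp\frac{v_1(z+i\rho/2)}{v_2(z+i\rho/2)} .
\end{equation}
For $\Im z\ge\rho/4$ this is Harnack's inequality. Otherwise we first apply Lemma \ref{bhp} with $s=\Re z$ and $r=3\rho/8$.

The lemma also explains the uniqueness of $M$. If $M_1,M_2\in\cH(\C)$ and $t=\inf M_1/M_2$, then $M_1-tM_2$ is either zero or at least a positive multiple of $M_2$. The second case contradicts the choice of $t$.

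\section{Green's function in terms of Martin function}\label{green}

By Lemma \ref{bhp} and Harnack's inequality, $M(z)\le Cm(r)$ for $|z|\le r$, and $m(2r)\asymp m(r)$. A bounded element of $\cP$ is zero, so $m(r)\to\infty$. Harnack's inequality along a vertical segment shows that $M(z)\asymp m(|z|)$ when $d(z)\ge\delta|z|$, with constants depending on $\delta$.

Put $\theta(r)=g(ir)/m(r)$. From \eqref{up} with $\rho=|z|$ and Harnack's inequality in $\C_+$ we get
\begin{equation}\label{theta}
g(z)\asymp\theta(r)M(z),\qquad r/4\le|z|\le4r .
\end{equation}
The function $g$ is bounded for $|z|\ge r$. Hence $\theta(R)\to0$ as $R\to\infty$, and the maximum principle gives $\theta(R)\le C\theta(r)$ for $R\ge r$. Consider the even kernel
$$
k(z,w)=\frac{G(z,w)+G(z,\bar w)}{2g(w)},\qquad k(0,w)=1 .
$$

\begin{lem}\label{ker}
For $z,w\in\Omega\setminus\{0\}$ we have
\begin{itemize}
\item[(a)] $k(z,w)\asymp M(z)$ if $|w|\ge2|z|$;
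\item[(b)] $k(z,w)\asymp M(z)\,\theta(|z|)/\theta(|w|)\le CM(z)$ if $|w|\le|z|/2$;
\item[(c)] $k(z,w)\le C_\delta M(z)$ if $\min(|z-w|,|z-\bar w|)\ge\delta|z|$, $0<\delta<1$.
\end{itemize}
\end{lem}

\begin{proof}
Claim (a) is Lemma \ref{bhp} in $D(0,|w|)$, since both functions equal $1$ at the origin. Claim (b) follows from (a), \eqref{theta} and the identity $k(z,w)g(w)=k(w,z)g(z)$. In (c) we may now assume that $|z|/2<|w|<2|z|$ and $\Im z,\Im w\ge0$. Apply \eqref{up} to $k(\cdot,w)/M$ with $\rho=\delta|z|$. Then move from $z+i\rho/2$ to $4i|z|$ by Harnack's inequality in $\C_+\setminus\{w\}$, and use (b).
\end{proof}

Let $K(z,\xi)$ be the Martin kernel, that is, the extension of $G(z,w)/g(w)$ to the Martin compactification. Let $k(z,\xi)$ be its even part in $z$. Suppose that points $w_j\in\Omega$ tend to a Martin boundary point $\xi$ and, in the Riemann sphere, to $t\in E\cup\{\infty\}$. Then Lemma \ref{ker} holds for $k(z,\xi)$ with $t$ in place of $w$. If $t=\infty$, then $K(\cdot,\xi)\le CM$, so $K(\cdot,\xi)\in\cP$. If $t$ is finite, then $k(\cdot,\xi)$ belongs to $\cH(\C\setminus\{t\})$ and is bounded near infinity. Two different values of $t$ for the same $\xi$ would give a bounded element of $\cH(\C)$, which is impossible. So $t=p(\xi)$, where $p$ is a continuous extension of the identity map of $\Omega$.

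We use the Riesz--Martin theorem \cite[Chapter 8]{AG}. A non-negative superharmonic function with $u(0)<\infty$ has a unique representation
\begin{equation}\label{martin}
u(z)=\int K(z,\xi)\,d\lambda(\xi),
\end{equation}
where $\lambda$ is a measure of mass $u(0)$ on the union of $\Omega\setminus\{0\}$ and the minimal Martin boundary. The condition $u(0)<\infty$ can always be arranged by a Poisson modification near the origin.

The function $u$ has zero type if and only if $\lambda$ does not charge $p^{-1}(\infty)$. Indeed, the integral over $p^{-1}(\infty)$ belongs to $\cP$. Conversely, the measure of an element of $\cP$ is carried by $p^{-1}(\infty)$, since its part over a compact subset of $\C$ defines a bounded element of $\cP$. In particular, Green potentials and convergent series of bounded non-negative harmonic functions have zero type.

For $f\in N(\Omega)$, the function $\log|f|$ is the difference of two non-negative superharmonic functions whose Riesz measures count the poles and the zeros. Separate their parts over infinity. The even part of any $H\in\cP$ is a multiple of $M$. Its odd part is, in $\C_+$, a difference of positive harmonic functions that is bounded on bounded sets and vanishes quasi-everywhere on $\R$. By the Herglotz formula it equals $b\,\Im z$, and $|b\,\Im z|\le H(0)M$. This proves \eqref{dec}. If $E\subset\R_-$, then $m(r)=O(\sqrt r)$ by Harnack's inequality in $\C\setminus\R_-$, so $b=0$.

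Next we give \eqref{W} a more convenient form. For $X\subset\Omega$ let
$$
\gamma_v(X)=\inf\{u(0):\ u\ge0\text{ is superharmonic in }\Omega,\ u\ge v\text{ on }X\},
$$
and write $\gamma=\gamma_M$.

\begin{lem}\label{thin}
We have $\gamma(A_n)\asymp\Lambda(A_n)/\Lambda(\Omega_n)$. So $A$ is thin if and only if $\sum_n\gamma(A_n)<\infty$.
\end{lem}

\begin{proof}
As $z\to0$, we have $g(z)=\log(1/|z|)-\log\cp E^{-1}+o(1)$. For compact $X\subset\Omega\setminus\{0\}$ the same formula, with $E\cup X$ in place of $E$, holds for Green's function of $\Omega\setminus X$ with pole at $0$. Near the origin the difference of these two Green functions is the reduced function of $g$ on $X$. Hence $\gamma_g(X)=\Lambda(X)$. This identity passes to open sets by exhaustion, and then to $A_n$ by taking the infimum over open supersets. By \eqref{theta}, $\gamma(A_n)\asymp\Lambda(A_n)/\theta(2^n)$. The minimum principle gives $\gamma(\Omega_n)=M(0)=1$, so $\theta(2^n)\asymp\Lambda(\Omega_n)$.
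\end{proof}

\section{Functions of zero type are negligible. The proof of Theorem \ref{main1}}

\begin{lem}\label{loc}
Let $u$ have zero type. There are numbers $\e_n\to0$ and even non-negative superharmonic functions $v_n$ in $\Omega$ such that
$$
u\le v_n+\e_nM\ \text{ on }\Omega_n,\qquad\sum_nv_n(0)<\infty,\qquad v_n(i2^{n+4})\le Cm(2^n)v_n(0).
$$
\end{lem}

\begin{proof}
By \eqref{martin}, $u\le2\int k(\cdot,\xi)\,d\lambda(\xi)$. Let $v_n$ be the part of the right-hand side over $\{2^{n-1}<|p(\xi)|<2^{n+2}\}$. Then $\sum v_n(0)\le6u(0)$, and Lemma \ref{ker}(b) gives the bound at $i2^{n+4}$. By Lemma \ref{ker}(a),(b), the remaining part is at most $\e_nM$ on $\Omega_n$, where
$$
\e_n=C\lambda\{|p|\ge2^{n+2}\}+C\int_{|p|\le2^{n-1}}\frac{\theta(2^n)}{\theta(|p(\xi)|)}\,d\lambda(\xi).
$$
The first term tends to zero because $u$ has zero type. The second tends to zero by dominated convergence.
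\end{proof}

The next estimate is essentially the one behind Hayman's theorem \cite{Ha}.

\begin{lem}\label{weak}
Let $v\ge0$ be even and superharmonic in $\Omega$, and let $R,L>0$. The set $O=\{z\in\Omega:|z|<R,\ v(z)>L\}$ can be covered by discs whose radii have sum at most $CR\,v(8iR)/L$.
\end{lem}

\begin{proof}
Take $R=1$, and let $G_+(z,w)=\log|(z-\bar w)/(z-w)|$. In $\C_+$ we have $v(z)=\int N(z,w)\,d\tau(w)$. Here $N(z,w)=G_+(z,w)/G_+(8i,w)$, extended by continuity to $w\in\R\cup\{\infty\}$, and $\tau$ has mass $v(8i)$.

Let $|z|<1$, $y=\Im z>0$ and $\rho=|z-w|$. If $|w|\ge2$, then $N\le C$. If $|w|<2$, then $N\le CG_+(z,w)/\Im w$. This is at most $Cy/\rho^2$ in all cases, and at most $Cy^{-1}\log(3y/\rho)$ if $\rho<y/2$. Thus
$$
N(z,w)\le C+Cy^{-1}\Phi(\rho/y),\qquad \Phi(s)=\min(s^{-1/2},s^{-2}).
$$
Since $\Phi$ is decreasing and integrable,
$$
v(z)\le C_1v(8i)+C_1\sup_{r>0}\tau(D(z,r))/r .
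$$
If $L\le2C_1v(8i)$, one disc suffices. Otherwise the supremum exceeds $L/(2C_1)$ on $O\cap\C_+$, and Vitali's lemma gives the required covering of this set. The reflected discs cover $O\cap\C_-$. As $O$ is open, $O\cap\R$ lies in the projection of $O\cap\C_+$ onto $\R$. So it is covered by the same discs with their centres projected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Since $|\e_f|\le u_++u_-$, it suffices to treat a function $u$ of zero type. Take $v_n$ from Lemma \ref{loc}, and choose positive $\eta_n\to0$ with $\sum v_n(0)/\eta_n<\infty$.

By Lemma \ref{weak}, the set $\{z\in\Omega_n:v_n(z)>\eta_nm(2^n)\}$ is covered by discs that meet $\Omega_n$ and whose radii have sum at most $C2^nv_n(0)/\eta_n$. For large $n$ their centres have modulus at least $2^{n-1}$. On the rest of $\Omega_n$ we have $u\le(\eta_n+C\e_n)m(2^n)$. This proves (a).

For (b), put $A_n=\{z\in\Omega_n:v_n(z)>\eta_nM(z)\}$. Then $\gamma(A_n)\le v_n(0)/\eta_n$, so $A=\bigcup A_n$ is thin. On $\Omega_n\setminus A$ we have $u\le(\eta_n+\e_n)M$.
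\end{proof}

Call a radius $r$ {\it good} if the circle $|z|=r$ misses the discs in (a). The radii $r\ge1$ that are not good form a set of finite logarithmic measure.

\section{When a set is exceptional. The proof of Theorem \ref{main2}}

\subsection{The conditions are necessary}
Suppose that $u$ has zero type and $u\ge\e M$ on $A$ near infinity. By Lemma \ref{loc}, $v_n\ge\e M/2$ on $A_n$ for large $n$. Hence $\gamma(A_n)\le2v_n(0)/\e$, and $A$ is thin.

If $F$ is outer, then $|\log|F||$ has a harmonic majorant $u$ of zero type. By Harnack's inequality, $u(z)\ge\e M(z)$ implies $u\ge\e M/9$ on $D(z,d(z)/2)$. So if $A$ is exceptional for $\log|F|$, then $A''$ is exceptional for $u$, and hence thin.

Now let $A$ be exceptional for $\e_f$. Write $u=u_++u_-=\log(1/|\phi|)$, where $\phi$ is analytic, possibly multi-valued, and $|\phi|\le1$. For some $\e\in(0,1)$ and all large $z\in A$ we have $|\phi(z)|\le e^{-t}$, where $t=\e M(z)$. Let $|w-z|<\frac12d(z)e^{-M(z)}\le\frac12d(z)e^{-t}$. The Schwarz--Pick lemma in $D(z,d(z))$ and the inequality of the means give
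$$
|\phi(w)|\le\frac{e^{-t}+\frac12e^{-t}}{1+\frac12e^{-2t}}=\frac3{2e^t+e^{-t}}\le e^{-t/3}.
$$
Since $M(w)\le3M(z)$, we get $u(w)\ge\e M(w)/9$. So $A'$ is exceptional for $u$, and hence thin.

\subsection{The conditions are sufficient}
Let $X$ be thin. Choose superharmonic $h_n\ge0$ with $h_n\ge M$ on $X_n$ and $\sum h_n(0)<\infty$. By \eqref{theta} we may replace $h_n$ by $\min(h_n,Cg/\theta(2^n))$, which is a Green potential. Take $t_n\to\infty$ with $\sum t_nh_n(0)<\infty$. The sum $\sum t_nh_n$ is a potential
\begin{equation}\label{pot}
u=\int G(\cdot,w)\,d\mu(w),\qquad\int g\,d\mu<\infty,\qquad \lim_{z\to\infty,\ z\in X}\frac{u(z)}{M(z)}=\infty .
\end{equation}
This completes (i). By Lemma \ref{ker}(b) we may discard the part of $\mu$ in $D(0,d(0))$. From now on $\mu$ is carried by $\{|w|\ge d(0)\}$, where $d(w)\le2|w|$.

We have to turn $u$ into the logarithm of an analytic function. Let $\bar u(z,r)$ be the mean of $u$ over the circle $|\z-z|=r$. We treat separately $\bar u(z,d(z)/2)$ and the contribution of the masses close to $z$. In the disc, a related majorization by outer functions appears in \cite[Proposition 4.1]{HMNT}.

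\begin{lem}\label{sweep}
There are a Blaschke product $B_1$ and an outer function $F$ such that, for all $z\in\Omega$,
$$
\bar u(z,d(z)/2)\le\log\frac1{|B_1(z)|},\qquad \bar u(z,d(z)/2)\le\log\frac1{|F(z)|}.
$$
\end{lem}

\begin{proof}
{\it Step 1.} Fix $w\in\Omega$ with $|w|\ge d(0)$, and put $d=d(w)$, $r=d/8$. We claim that there is an open disc $V$, centred on $E$ and not containing $0$, such that
\begin{equation}\label{circle}
G(\z,w)\le Cg(w)k(\z,w'),\qquad|\z-w|=r,\quad w'\in V\cap\Omega .
\end{equation}
We may assume that $\Im w\ge0$. The disc $V$ will be disjoint from $D(w,d/2)$. So by Harnack's inequality it is enough to check \eqref{circle} at $\z_0=w+ir$.

If $d\ge|w|/8$, take any $V\subset\{|w'|>4|w|\}$, which is possible because $E$ is unbounded. Lemma \ref{ker}(c),(a) gives $k(\z_0,w)\le CM(\z_0)\le Ck(\z_0,w')$.

If $d<|w|/8$, let $t$ be a point of $E$ nearest to $w$, so that $|t|>7d$. Put $V=D(t,d/4)$ and $\z_1=t+4id$. The function $k(\z_1,\cdot)$ is a quotient of two elements of $\cH(D(t,4d))$. By Lemma \ref{bhp}, $k(\z_1,w)\le Ck(\z_1,w')$. Join $\z_0$ to $\z_1$ by a vertical segment followed by a horizontal one. This path has length at most $5d$ and stays at distance at least $d/8$ from $\R\cup\{w,w',\bar w'\}$. Harnack's inequality carries the estimate to $\z_0$.

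{\it Step 2.} Let $v$ be the right-hand side of \eqref{circle}, a positive superharmonic function of $\z$. The maximum principle, outside and inside $D(w,r)$, gives
$$
G(\z,w)\le v(\z)+\log^+\frac r{|\z-w|},\qquad\z\in\Omega .
$$
On the circle $|\z-w|=r$ we have $G(\z,w)\ge\log8$, so $v\ge\log8$ in $D(w,r)$.

Average the last display over $|\z-z|=d(z)/2$. The mean of $v$ is at most $v(z)$. The logarithmic term contributes only if this circle meets $D(w,r)$. In that case $\frac49d(z)<d<\frac{12}7d(z)$ and $D(w,r)\subset D(z,d(z))$. Then the mean of the logarithmic term is at most $C$, while $v(z)\ge c$ by the area mean inequality in $D(z,d(z))$. Hence the mean $\bar G(z,w)$ of $G(\cdot,w)$ over this circle satisfies
\begin{equation}\label{mean}
\bar G(z,w)\le C_2\,g(w)k(z,w'),\qquad z\in\Omega,\quad w'\in V\cap\Omega .
\end{equation}

{\it Step 3.} Take a sequence of open discs $V_j\not\ni0$ centred on $E$ such that every open disc centred on $E$ contains one of them. The set of those $w$ for which \eqref{mean} holds with $V=V_j$ is relatively closed, and these sets cover $\{w\in\Omega:|w|\ge d(0)\}$. Make them disjoint, and let $\alpha_j$ be the integral of $g\,d\mu$ over the $j$-th set. Then $\sum\alpha_j<\infty$ and
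\begin{equation}\label{sum}
\bar u(z,d(z)/2)\le C_2\sum_j\alpha_j\inf_{w'\in V_j\cap\Omega}k(z,w').
\end{equation}

Each $V_j$ contains a regular point of $E$, so we can choose $w_j\in V_j\cap\Omega$ with $g(w_j)<2^{-j}$. Put $N_j=\lceil C_2\alpha_j/g(w_j)\rceil$. Then $\sum N_jg(w_j)<\infty$, and we define $B_1$ by
$$
\log(1/|B_1|)=\sum_jN_j\big(G(\cdot,w_j)+G(\cdot,\bar w_j)\big).
$$
This function majorizes the right-hand side of \eqref{sum}.

To construct $F$, let $E_j$ be the part of $E$ in the closed disc concentric with $V_j$ and of half its radius. Let $\omega_j>0$ be the harmonic measure of $E_j$ in $\Omega$. It is even, so $\omega_j=\int k(\cdot,\xi)\,d\lambda_j(\xi)$. The measure $\lambda_j$ is carried by $p^{-1}(E_j)$. Indeed, consider the part of the integral over a compact subset of the sphere disjoint from $E_j$. It is at most $\omega_j$, so it is bounded and tends to zero at the regular points outside $E_j$. By Lemma \ref{ker}(c) it also tends to zero at the regular points of $E_j$. So it vanishes.

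For $p(\xi)\in E_j$ the kernel $k(z,\xi)$ is a limit of values $k(z,w')$ with $w'\in V_j\cap\Omega$. Therefore the $j$-th infimum in \eqref{sum} is at most $\omega_j(z)/\omega_j(0)$. We define $F$ by $\log(1/|F|)=C_2\sum_j\alpha_j\omega_j/\omega_j(0)$.
\end{proof}

The nearby masses are replaced by zeros through a greedy selection, as in the proof of Cartan's lemma.

\begin{lem}\label{atoms}
There is a Blaschke product $B_2$ such that, for $z\in\Omega$ and $0<\rho<d(z)/2$,
$$
\log\frac1{|B_2(z)|}\ge\bar u(z,\rho)-\bar u(z,d(z)/2)-C_0\log\frac{d(z)}{2\rho},
$$
where $C_0$ is an absolute constant.
\end{lem}

\begin{proof}
Partition $\Omega$ into Whitney squares $Q$ whose diameters are comparable with $\dist(Q,E)$ and at most $\frac1{10}\dist(Q,E)$. Each closed disc $\bar D(z,d(z)/2)$ meets at most $C_0$ of them.

Treat each finite measure $\mu|_Q$ as follows. While the remaining mass is at least $1$, choose a closed disc of least radius, possibly zero, that carries remaining mass at least $1$. Since $Q$ is convex, the centre can be taken in $\bar Q$, and the minimum is attained by compactness. Remove a measure of mass $1$ carried by this disc, and put a zero at the centre.

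Let $\sigma$ count the zeros obtained from all squares. A square $Q$ produces at most $\mu(Q)$ zeros. If $\mu(Q)>0$, then $g$ is comparable with a constant on $\bar Q$ by Harnack's inequality. Hence $\int g\,d\sigma\le C\int g\,d\mu$, and $\sigma$ defines a Blaschke product $B_2$.

Let $r\le d(z)/2$, and fix $Q$. While the remaining part of $\mu|_Q$ has mass at least $1$ in $\bar D(z,r)$, the chosen discs have radii at most $r$. Those that take mass from $\bar D(z,r)$ have centres in $\bar D(z,2r)$. Eventually the mass in $\bar D(z,r)$ is below $1$, so there are at least $\mu(Q\cap\bar D(z,r))-1$ such centres. Summing over $Q$ gives
$$
\sigma(\bar D(z,2r))\ge\mu(\bar D(z,r))-C_0 .
$$
Since $G(z,w)\ge\log^+(d(z)/|z-w|)$, we get
$$
\log\frac1{|B_2(z)|}\ge\int_\rho^{d(z)/2}\sigma(\bar D(z,2r))\frac{dr}r\ge\int_\rho^{d(z)/2}\big(\mu(\bar D(z,r))-C_0\big)\frac{dr}r .
$$
Jensen's formula for $u$ finishes the proof.
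\end{proof}

If $A''$ is thin, take $X=A''$ in \eqref{pot}. Averaging over circles shows that $\bar u(z,d(z)/2)/M(z)\to\infty$ along $A$. So the function $F$ of Lemma \ref{sweep} proves (iii).

If $A'$ is thin, take $X=A'$ and $\rho(z)=\frac12d(z)e^{-M(z)}$. Then $\bar u(z,\rho(z))/M(z)\to\infty$ along $A$. For $B=B_1B_2$, Lemmas \ref{sweep} and \ref{atoms} give
$$
\log\frac1{|B(z)|}\ge\bar u(z,\rho(z))-C_0M(z).
$$
This proves (ii), and Theorem \ref{main2} is complete. \qed

\section{Thin sets away from the boundary. The proof of Theorem \ref{sector}}

In this section constants may depend on $\delta$. Put $R=2^n$, $\kappa=\kappa(R)$, and
$$
S=\{R/2<|z|<4R,\ d(z)>\delta|z|/2\},\qquad\ell(X)=\log(16R/\cp X).
$$
By Lemma \ref{thin} it suffices to prove that
\begin{equation}\label{gk}
\gamma(X)\asymp\min(1,\kappa/\ell(X)),\qquad X\subset S .
\end{equation}
By approximation, as in Lemma \ref{thin}, we may take $X$ compact. Both sides are monotone and subadditive in $X$, see \cite[Theorem 5.1.4]{Ra}. So we may also assume that $X$ lies in the closed upper half-plane.

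The map $z\mapsto(z+iR)/(z-iR)$ sends $iR$ to $\infty$, $-iR$ to $0$, and $E$ into the unit circle. The logarithmic potential of any measure on this circle vanishes at $0$. Hence $G(iR,-iR)=\kappa-1$. For $z,w\in\C_+$ we have $G(z,w)-G(z,\bar w)=G_+(z,w)$. So Lemma \ref{ker}(a) and Harnack's inequality give
$$
m(R)g(iR)\asymp G(iR,2iR)=\log3+G(iR,-2iR)\asymp\kappa .
$$

Let $z,w\in X$ and $r=\delta R/16$. If $|z-w|\ge r$, Harnack's inequality in each variable gives $G(z,w)\asymp G(iR,2iR)\asymp\kappa$. The function $G(\cdot,w)-\log(r/|\cdot-w|)$ is harmonic in $D(w,r)$, and for the same reason it is comparable with $\kappa$ on the boundary of this disc. Thus
$$
G(z,w)\asymp\kappa+\log\frac{16R}{|z-w|},\qquad z,w\in X .
$$
So the least Green energy of a probability measure on $X$ is comparable with $\kappa+\ell(X)$. Its reciprocal is the mass of the Green capacitary measure $\mu_X$. Since $M\asymp m(R)$ and $g\asymp g(iR)$ on $S$,
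$$
\gamma(X)\asymp m(R)\gamma_1(X)=m(R)\int g\,d\mu_X\asymp\frac{\kappa}{\kappa+\ell(X)} .
$$
This is \eqref{gk}. \qed

\begin{proof}[Proof of Corollary \ref{ha}]
(a) The function $u=u_++u_-$ is harmonic in $D(z,\delta|z|)$. For large $|z|$ the disc $D(z,\delta|z|/2)$ contains a point whose modulus is good for $u$. By Harnack's inequality, $u(z)=o(m(|z|))=o(M(z))$.

(b) Let $A$ be the part of the thin set of Theorem \ref{main1}(b) lying in $\{|\Im z|\ge\delta|z|\}$. The radial projection $P_n$ of $A_n$ onto the unit circle has capacity at most $2^{-n}\cp A_n$. As $\kappa\ge1$, Theorem \ref{sector} gives $\sum1/\log(16/\cp P_n)<\infty$. By subadditivity, the points lying in infinitely many $P_n$ form a set of capacity zero. Now let $\delta\to0$ along a sequence.

(c) Here $b=0$ and $M(x)\asymp m(x)$. So Theorem \ref{main1}(a) gives the limit along good $x$. The function $u_+$ is harmonic in $\Omega$, and the proof of (a) shows that $u_+(x)=o(M(x))$ without exceptions. Since $\log|f|\le aM+u_+$, we get $h=a$.
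\end{proof}

\section{Zeros of entire functions. The proof of Theorem \ref{entire}}

Put $u=u_++u_-$. On circles of good radius $r$ we have $\log|f|=aM+b\Im z+o(m(r))$, uniformly off $E$. The circular means of $\log|f|$ are bounded below, while those of $M$ are comparable with $m(r)\to\infty$. Hence $a\ge0$.

Let $b=0$ and $M^*(r)=\sup_{|z|=r}M$. Then $\log\max_{|z|=r}|f|=(a+o(1))M^*(r)$ along good radii. The function $M^*$ is increasing and convex in $\log r$, and $M^*(2r)\le CM^*(r)$. Therefore $M^*(r'')/M^*(r')\to1$ as $r''/r'\to1$. Every large $r$ lies between good radii $r',r''$ with $r''/r'\to1$. By monotonicity the formula holds for all $r\to\infty$.

We turn to the zeros. Choose a good radius $y\in[R,2R]$. Map each half-plane onto the unit disc, sending $\pm iy$ to $0$. The area mean inequality gives
$$
\iint_{D(0,R)}u\le CR^2\big(u(iy)+u(-iy)\big)=o(R^2m(R)).
$$
Thus $\e_f(Rz)/m(R)\to0$ in $L^1(D(0,2))$. Let $n_f$ count the zeros of $f$ in $\C$, and put $\sigma_R(X)=n_f(RX)/m(R)$ and $\nu_R(X)=\nu(RX)/m(R)$. Taking Laplacians, we see that $\sigma_R-a\nu_R\to0$ in the sense of distributions in $D(0,2)$.

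We have $0\le M\le Cm(R)$ in $D(0,4R)$. By Jensen's formula,
$$
\nu_R(D(x,\e))\le C/\log(1/\e),\qquad x\in[-2,2],\quad 0<\e<1/2 .
$$
So every sequence $R\to\infty$ has a subsequence along which $\nu_R$ converges weakly to a measure $\nu_\infty$ on $(-2,2)$ without atoms. Along it the positive measures $\sigma_R$ converge weakly to $a\nu_\infty$. The boundary of the sector $\Sigma=\{|z|<1,\ |\arg z|<\alpha\}$ meets $\R$ in two points, so it is $\nu_\infty$-null. Hence $\sigma_R(\Sigma)-a\nu_R([0,1])\to0$. The opposite sector is treated in the same way. \qed

\section{An example with the boundary on a bent line. The proof of Theorem \ref{bent}}

In this section constants may depend on $\alpha$. Put $q=\pi/(2\alpha)>1$ and $r_1=1$. Given $r_j$, choose $s_j\ge100r_j$ so large that $2^{-j}(s_j/r_j)^q\ge js_j$, and put $r_{j+1}=s_j^2/r_j$. Let
$$
E=\bigcup_{j\ge1}\{z:\ |\arg z|=\alpha,\ 2r_j\le|z|\le r_{j+1}/2\},\qquad\Omega=\C\setminus E .
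$$

Harnack's inequality holds on the circles $|z|=r_j$ with a constant independent of $j$. Consider two positive harmonic functions in $\Omega\cap D(0,2r_j)$ that vanish on $E$ and equal $1$ at $0$. By the maximum principle they are comparable in $D(0,r_j)$, again uniformly in $j$. It follows that any limit $M$ of $G(\cdot,w)/G(0,w)$ as $w\to\infty$ belongs to $\cP$. By the argument after \eqref{up}, it spans $\cP$.

The left half-plane lies in $\Omega$, so $M(-x)\le C(1+x)$ for $x\ge0$. Hence $M\le Cr_j$ on $|z|=r_j$. The same bound holds on the gaps $\{|\arg z|=\alpha,\ r_j/2<|z|<2r_j\}$. Away from their ends this is Harnack's inequality. Near the ends it is the first inequality of Lemma \ref{bhp}, applied to the symmetrization of $M$ about the ray. The rays $\arg z=\pm\alpha,\pi$ cut $D(0,r_j)$ into three sectors of opening less than $\pi$, and $M\le C(1+|z|)$ on their boundaries. Comparison with an affine function in each sector gives
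\begin{equation}\label{lin}
M(z)\le C(1+|z|),\qquad z\in\Omega .
\end{equation}

Let $T_j=\{|\arg z|<\alpha,\ 2r_j<|z|<r_{j+1}/2\}$. Let $h_j$ be the harmonic measure in $\Omega$ of those sides of the two segments $E\cap\{s_j\le|z|\le2s_j\}$ that face $T_j$. Then $h_j\ge c$ on $[s_j,2s_j]$.

Put $\beta_j=\sup_{\Omega\setminus T_j}h_j$, and let $\Gamma_j$ be the union of the two arcs in $T_j$ of radii $4r_j$ and $r_{j+1}/4$. These arcs separate the chosen sides from $\Omega\setminus T_j$, so $\beta_j\le\sup_{\Gamma_j}h_j$. Seen from a point of $\Gamma_j$, the harmonic measure in $T_j$ of its two circular ends is at most $1-c$. That of the two segments is at most $C(r_j/s_j)^q$, as the map $z\mapsto z^q$ shows. Therefore
$$
\beta_j\le(1-c)\beta_j+C(r_j/s_j)^q,\qquad\text{and so}\qquad h_j(0)\le\beta_j\le C(r_j/s_j)^q .
$$
The series $\log|F|=\sum_j2^{-j}(s_j/r_j)^qh_j$ thus converges and defines an outer function. On $[s_j,2s_j]$ we have $\log|F(x)|\ge cjx$. The union of these intervals has infinite logarithmic measure, and \eqref{lin} completes the proof. \qed

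\begin{thebibliography}{HMNT}

\bibitem[AH]{AH} L. Ahlfors, M. Heins, {\em Questions of regularity connected with the Phragm\'en--Lindel\"of principle}, Ann. of Math. {\bf 50} (1949), pp. 341--346.

\bibitem[An]{An} A. Ancona, {\em Une propri\'et\'e de la compactification de Martin d'un domaine euclidien}, Ann. Inst. Fourier {\bf 29} (1979), no. 4, pp. 71--90.

\bibitem[AG]{AG} D. H. Armitage, S. J. Gardiner, Classical Potential Theory. Springer, London, 2001.

\bibitem[ACS]{ACS} I. Athanasopoulos, L. Caffarelli, S. Salsa, {\em The structure of the free boundary for lower dimensional obstacle problems}, Amer. J. Math. {\bf 130} (2008), pp. 485--498.

\bibitem[Be]{Be} M. Benedicks, {\em Positive harmonic functions vanishing on the boundary of certain domains in $\R^n$}, Ark. Mat. {\bf 18} (1980), pp. 53--72.

\bibitem[BLY]{BLY} R. Bessonov, M. Luki\'c, P. Yuditskii, {\em Reflectionless canonical systems, II. Almost periodicity and character-automorphic Fourier transforms}, arXiv:2011.05266.

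\bibitem[Beu]{Beu} A. Beurling, {\em A minimum principle for positive harmonic functions}, Ann. Acad. Sci. Fenn. Ser. A I {\bf 372} (1965).

\bibitem[dB]{dB} L. de Branges, Hilbert Spaces of Entire Functions. Prentice-Hall, 1968.

\bibitem[HMNT]{HMNT} A. Hartmann, X. Massaneda, A. Nicolau, P. Thomas, {\em Interpolation in the Nevanlinna class and harmonic majorants}, arXiv:math/0306093.

\bibitem[Ha]{Ha} W. K. Hayman, {\em Questions of regularity connected with the Phragm\'en--Lindel\"of principle}, J. Math. Pures Appl. {\bf 35} (1956), pp. 115--126.

\bibitem[KY]{KY} A. Kheifets, P. Yuditskii, {\em Martin functions of Fuchsian groups and character automorphic subspaces of the Hardy space in the upper half plane}, arXiv:1811.03181.

\bibitem[LF]{LF} J. Lelong-Ferrand, {\em \'Etude au voisinage de la fronti\`ere des fonctions surharmoniques positives dans un demi-espace}, Ann. Sci. \'Ecole Norm. Sup. {\bf 66} (1949), pp. 125--159.

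\bibitem[L]{L} N. Levinson, Gap and Density Theorems. AMS Colloquium Publications, {\bf 26}, 1940.

\bibitem[Na]{Na} L. Na\"\i m, {\em Sur le r\^ole de la fronti\`ere de R. S. Martin dans la th\'eorie du potentiel}, Ann. Inst. Fourier {\bf 7} (1957), pp. 183--281.

\bibitem[NT]{NT} A. Nicolau, P. J. Thomas, {\em Invertibility threshold for Nevanlinna quotient algebras}, arXiv:1904.06908.

\bibitem[Ra]{Ra} T. Ransford, Potential Theory in the Complex Plane. Cambridge University Press, 1995.

\bibitem[VY]{VY} A. Volberg, P. Yuditskii, {\em Mean type of functions of bounded characteristic and Martin functions in Denjoy domains}, Adv. Math. {\bf 290} (2016), pp. 860--887; arXiv:1406.7737.

\end{thebibliography}
\end{document}
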